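\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary Navier-Stokes solutions by duality]{Stationary weak solutions
of the Navier-Stokes equations in high dimensions: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Luo proved that the unforced Navier-Stokes equations on $\TT^d$, $d\geq4$,
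have nonzero stationary weak solutions of finite energy. We give a short proof.
Each step of the iteration adds finitely many disjoint thin jets with constant
amplitudes, and the amplitudes are found by separating two convex sets in
$\RR^N$. No Reynolds stress, modulated Mikado flow, corrector or inverse
divergence is needed. The same estimates give solutions in $H^\beta$ for all
$\beta<\frac1{192}$, which covers Luo's range $\beta<\frac1{200}$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with time-independent solutions of the Navier-Stokes equations
\begin{equation}\label{eq:NSE}\tag{NSE}
\partial_t u-\nu\Delta u+\Div(u\otimes u)+\nabla p=0,\qquad \Div u=0
\end{equation}
on $\TT^d=\RR^d/\mathbb Z^d$, with viscosity $\nu>0$. For such solutions the
weak formulation of \cite{Luo} takes the following form.

\begin{definition}\label{def:weak}
A stationary weak solution of \eqref{eq:NSE} is a weakly divergence-free field
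$u\in L^2(\TT^d;\RR^d)$ of mean zero such that
\[
\int_{\TT^d}\nu\,u\cdot\Delta\varphi+(u\otimes u):\nabla\varphi\,dx=0
\]
for every smooth divergence-free field $\varphi$ on $\TT^d$.
\end{definition}

If $u$ is a solution with viscosity $1$, then $\nu u$ is one with viscosity
$\nu$. So we set $\nu=1$. Testing a smooth solution against itself shows that
it vanishes. Luo \cite{Luo} discovered that a solution in $L^2$ need not vanish
when $d\geq4$, and our purpose is to prove this in a simple way.

\subsection{Background and previous works}

\subsubsection{Convex integration}
De Lellis and Sz\'ekelyhidi \cite{DLS} brought convex integration to the Euler
equations. One adds to an approximate solution a field whose quadratic
self-interaction cancels the error, and repeats. Buckmaster and Vicol \cite{BV}
overcame viscosity by concentrating the added field. Luo's construction
concentrates the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS} on thin
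tubes, as Modena and Sz\'ekelyhidi \cite{MS} did for the transport equation.
Sattig and Sz\'ekelyhidi \cite{SS} have stressed that a qualitative perturbation
step is enough for existence theorems of this type.

\subsubsection{Stationary solutions}
Two recent papers are closest to \cite{Luo}. Cheskidov and Hou \cite{CH}
reproved Luo's $L^2$ theorem and extended it to the dissipation $(-\Delta)^s$,
$0<s<\frac{d+1}4$. Zhao \cite{Zhao} settled the borderline dimension $d=3$ by
means of a logarithmic profile. All three papers iterate on the
Navier-Stokes-Reynolds system. In the standard scheme, the Reynolds stress is
split into rank-one pieces with smooth amplitudes, and these amplitudes multiply
rapidly oscillating periodic flows. The product then needs a corrector to be
divergence-free, a decorrelation inequality for its $L^2$ norm, and an inverse
divergence estimate for its oscillation error.

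\subsection{Main results}

The first statement is the main theorem of \cite{Luo}.

\begin{theorem}[Luo]\label{thm:main}
For every $d\geq4$, \eqref{eq:NSE} has a nonzero stationary weak solution
$u\in L^2(\TT^d)$.
\end{theorem}

Luo remarks that the solution lies in $H^\beta$ for $\beta<\frac1{200}$. We
recover this as well, by giving explicit values to the three lengths in our
construction.

\begin{theorem}[Sobolev regularity]\label{thm:sobolev}
For every $d\geq4$ there is a nonzero stationary weak solution that belongs to
$H^\beta(\TT^d)$ for all $\beta<\frac1{192}$.
\end{theorem}

The nonuniqueness statements of \cite{Luo} follow as they do there. The
stationary problem with zero force has the two solutions $0$ and $u$. Moreover,
the constant trajectory $u$ violates the energy inequality, so it differs from
every Leray-Hopf solution with initial datum $u$.

\subsection{Comments on the role of duality}

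We keep two ideas from the earlier work: the iteration, and Luo's observation
that for $d\geq4$ a flow of unit energy in a thin tube is small in $W^{1,1}$.
What is new, to our knowledge, is the way the error is cancelled. We fix a finite
family of disjoint jets and prove that it detects the averaged strain of every
test field (Lemma \ref{lem:sampling}). By duality, some combination of the jets
with \emph{constant} coefficients then nearly cancels the error. Such a
combination is divergence-free, and its $L^2$ norm is given by orthogonality.
So the three difficulties caused by variable amplitudes do not arise.

Beyond calculus and separation in $\RR^N$, the proof uses only the classical
Korn and Sobolev inequalities. Korn's inequality supplies the gain of regularity
that is usually drawn from the inverse divergence. The elementary inequality
\eqref{eq:linalg} takes the place of the usual geometric lemma.

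Our jets have the shape of those of Buckmaster, Colombo and Vicol \cite{BCV} and
of Cheskidov and Luo \cite{CL}. There the jets move, and the force
$\Div(W\otimes W)$ of a jet $W$ is compensated by the time derivative of a
corrector. Here they stand still, and this force is what cancels the error.
Non-periodic perturbations were used, through time averages, by Bru\`e, Colombo
and Kumar \cite{BCK}. The duality between forces carried by bars and fields of
bounded strain is classical in the theory of Michell trusses; see \cite{BGS}.

\subsection{Notation}
\begin{itemize}
\item $\|\cdot\|_p$ is the $L^p$ norm and
$\langle f,\varphi\rangle=\int_{\TT^d}f\cdot\varphi$. Matrices carry the
Euclidean norm.
\item $\cV$ is the space of smooth divergence-free fields of mean zero on
$\TT^d$.
\item $D\varphi=\frac12(\nabla\varphi+\nabla\varphi^T)$ is the strain of
$\varphi$. For a unit vector $\xi$, we put
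$D_\xi\varphi=\xi\cdot(D\varphi)\xi=(\xi\cdot\nabla)(\xi\cdot\varphi)$.
\item The constants $c_0,C_0,C_1$, and those implicit in $\lesssim$ and
$O(\cdot)$, depend only on $d$ and on the profile $\psi$ fixed in Section
\ref{sec:jets}.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:outline} reduces Theorem \ref{thm:main} to one proposition.
Section \ref{sec:jets} introduces the jets, and Section \ref{sec:proof} proves
the proposition. Theorem \ref{thm:sobolev} is proved in Section
\ref{sec:sobolev}. Appendix \ref{app:3d}, which is needed for neither theorem,
shows that with Zhao's profile the argument also gives $L^2$ solutions on
$\TT^3$.

\section{Outline of the construction}\label{sec:outline}

\subsection{The residual force}

We measure a smooth vector field $f$ by the work it does on test fields of
bounded strain:
\[
\|f\|_*=\sup_{\varphi\in K}\langle f,\varphi\rangle,\qquad
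K=\{\varphi\in\cV:\|D\varphi\|_\infty\leq1\}.
\]
Every $\varphi\in\cV$ satisfies $\Delta\varphi=2\Div D\varphi$. The $L^p$
boundedness of the Riesz transforms therefore gives Korn's inequality
$\|\nabla\varphi\|_p\leq C(p,d)\|D\varphi\|_p$ for $1<p<\infty$. Taking $p=100d$
and using the embedding $W^{1,p}\subset C^{1-d/p}$, we get
\begin{equation}\label{eq:korn}
\|\varphi\|_{C^\alpha}\lesssim\|D\varphi\|_\infty
\quad\text{for }\varphi\in\cV,\qquad \alpha=0.99 .
\end{equation}
In particular $\|\cdot\|_*$ is a seminorm, $\|f\|_*\lesssim\|f\|_1$, and
$\langle f,\varphi\rangle\leq\|f\|_*\|D\varphi\|_\infty$ for all
$\varphi\in\cV$. For a smooth symmetric matrix field $S$ and a smooth vector
field $v$, integration by parts gives
\begin{equation}\label{eq:div}
\|\Div S\|_*\leq\|S\|_1,\qquad \|\Delta v\|_*\leq2\|\nabla v\|_1 .
\end{equation}

The \emph{residual force} of $u\in\cV$ is
\[
F(u)=-\Delta u+\Div(u\otimes u).
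\]
It can be made as small as we like, at an energy cost proportional to its size.

\begin{proposition}\label{prop:main}
Let $d\geq4$. For every $u\in\cV$ and $\eps>0$ there is $w\in\cV$ such that
\[
\|w\|_2^2\lesssim\|F(u)\|_*,\qquad \|w\|_1\leq\eps,\qquad
\|F(u+w)\|_*\leq\eps .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any $u_0\in\cV$ with $\|u_0\|_1=1$. For $n\geq1$ let $u_n=u_{n-1}+w_n$,
where $w_n$ is given by the proposition for $u_{n-1}$ and $\eps=4^{-n}$. Then
$\|w_{n+1}\|_2\lesssim2^{-n}$ for $n\geq1$, so $u_n$ converges in $L^2$ to a
divergence-free field $u$ of mean zero. It is nonzero because
$\|u-u_0\|_1\leq\frac13$. For $\varphi\in\cV$,
\[
\int u\cdot\Delta\varphi+(u\otimes u):\nabla\varphi
=\lim_{n\to\infty}\int u_n\cdot\Delta\varphi+(u_n\otimes u_n):\nabla\varphi
=-\lim_{n\to\infty}\langle F(u_n),\varphi\rangle=0 .
\]
Adding a constant to $\varphi$ does not change the left side, so $u$ satisfies
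Definition \ref{def:weak}.
\end{proof}

\subsection{The perturbation \texorpdfstring{$w$}{w}}

Expanding $F(u+w)$ and applying \eqref{eq:div} to $u\otimes w+w\otimes u$, we
find
\begin{equation}\label{eq:split}
\|F(u+w)\|_*\leq\|F(u)+\Div(w\otimes w)\|_*+\|\Delta w\|_*
+2\|u\otimes w\|_1 .
\end{equation}
The field $w$ will consist of jets of length $L$ and width $r$, with a fixed
number of them centered in each cube of a grid of mesh $h$. The first term in
\eqref{eq:split} is made small by the choice of $L$, $h$ and the amplitudes. The
other two tend to zero with $r$.

\section{Thin jets}\label{sec:jets}

Throughout, $0<r\leq h\leq L\leq1$ and $1/h\in\NN$.

\subsection{Definition of the jets}

Fix $\psi\in C_c^\infty(\{y\in\RR^d:|y|<\frac14\})$, even in $y_1$, with
$\|\partial_2\psi\|_2=1$. Put
\[
V=(\partial_2\psi,-\partial_1\psi,0,\dots,0).
\]
Complete a unit vector $\xi$ to an orthonormal basis $\xi,\xi_2,\dots,\xi_d$,
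and let $A$ be the matrix with columns $L\xi,r\xi_2,\dots,r\xi_d$. The
\emph{jet} with center $z$ and direction $\xi$ is the field $W$ defined by
\begin{equation}\label{eq:jet}
W(z+Ay)=\frac{AV(y)}{L\,|\det A|^{1/2}}
=\frac{V_1(y)\,\xi+\frac rL V_2(y)\,\xi_2}{|\det A|^{1/2}} .
\end{equation}
Like $V$, it is divergence-free and has mean zero. It is supported within
distance $r/4$ of the segment $z+[-\frac L4,\frac L4]\xi$ and in the ball of
radius $\frac14$ about $z$, so we may regard it as an element of $\cV$. By
scaling,
\begin{equation}\label{eq:size}
|\operatorname{supp}W|\lesssim Lr^{d-1},\qquad
\|\nabla^kW\|_2\lesssim r^{-k}\quad(0\leq k\leq3).
\end{equation}

\subsection{The force exerted by a jet}

We show that the functional
\[
J_W(\varphi)=\int_{\TT^d}(W\otimes W):D\varphi
=-\langle\Div(W\otimes W),\varphi\rangle
\]
essentially averages $D_\xi\varphi$ along a segment. The average in question is
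\[
M_\xi g(x)=\int_{\RR^d}V_1(y)^2\,g(x+Ly_1\xi)\,dy ,
\]
which is the convolution of $g$ with an even probability measure independent of
$h$ and $r$.

\begin{lemma}\label{lem:jet}
Let $W$ be the jet with center $z$ and direction $\xi$. If $\varphi\in K$ and
$|x-z|\leq\sqrt d\,h$, then
\[
|J_W(\varphi)-M_\xi D_\xi\varphi(x)|\lesssim h^\alpha/L .
\]
\end{lemma}

\begin{proof}
Since $|D\varphi|\leq1$, changing variables by \eqref{eq:jet} gives
\[
J_W(\varphi)=\int V_1(y)^2\,D_\xi\varphi(z+Ay)\,dy+O(r/L).
\]
Let $G(y)=\xi\cdot\big(\varphi(z+Ay)-\varphi(x+Ly_1\xi)\big)$. As $Ae_1=L\xi$,
we obtain
\[
J_W(\varphi)-M_\xi D_\xi\varphi(x)
=\frac1L\int V_1^2\,\partial_1G\,dy+O(r/L)
=-\frac1L\int\partial_1(V_1^2)\,G\,dy+O(r/L).
\]
On the support of $V$, the two arguments of $\varphi$ in $G$ are at most
$|x-z|+r\lesssim h$ apart. Hence $|G|\lesssim h^\alpha$ there, by
\eqref{eq:korn}. Finally $r\leq h^\alpha$.
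\end{proof}

\subsection{A sampling inequality}\label{sub:family}

Let $\Lambda$ consist of the unit vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$,
$i<j$. If $S\neq0$ is symmetric and trace-free, then the numbers
$\xi\cdot S\xi$, $\xi\in\Lambda$, are not all zero and have sum $d\Tr S=0$. So
one of them is positive, and by compactness and homogeneity
\begin{equation}\label{eq:linalg}
|S|\leq C_0\max_{\xi\in\Lambda}\,\xi\cdot S\xi
\qquad\text{for all symmetric trace-free }S.
\end{equation}

Divide $\TT^d$ into cubes of side $h$. For each cube and each $\xi\in\Lambda$ we
choose one jet with direction $\xi$ and center in that cube. This gives
$N=|\Lambda|h^{-d}$ jets $W_1,\dots,W_N$. They can be chosen with
\emph{disjoint supports} provided that
\begin{equation}\label{eq:thin}
L^2r^{d-2}\leq c_0h^{2d}
\end{equation}
for a small constant $c_0$. Indeed, place them one at a time. A new jet can meet
a given old one only if its center lies within distance $r$ of a certain
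parallelogram, possibly degenerate, with sides at most $L$. The forbidden centers
thus form a set of measure $O(NL^2r^{d-2})$ in $\TT^d$. By \eqref{eq:thin}, this
is less than the volume $h^d$ of the cube.

Let $M=\prod_{\xi\in\Lambda}M_\xi$. This is convolution with an even probability
measure supported in a ball of radius $O(L)$. So $M$ is symmetric, commutes with
derivatives and preserves $\cV$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|g-Mg\|_1\lesssim L^2\|\nabla^2g\|_1 .
\end{equation}

\begin{lemma}\label{lem:sampling}
For every $\varphi\in K$,
\[
\|DM\varphi\|_\infty\leq C_0\max_{1\leq j\leq N}J_{W_j}(\varphi)
+C_1h^\alpha/L .
\]
\end{lemma}

\begin{proof}
Let $\xi\in\Lambda$ and $x\in\TT^d$. Lemma \ref{lem:jet}, applied to the jet
with direction $\xi$ in the cube containing $x$, gives
\[
M_\xi D_\xi\varphi(x)\leq\max_jJ_{W_j}(\varphi)+O(h^\alpha/L)
\]
uniformly in $x$. The remaining factors of $M$ are averages, so the same upper
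bound holds for $MD_\xi\varphi=D_\xi M\varphi$. Now apply \eqref{eq:linalg} to
the trace-free matrix $DM\varphi(x)$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

Write $f=F(u)$ and let $\delta\geq\|f\|_*$. In the first two steps $L,h,r$ are
any lengths as in Section \ref{sec:jets} that satisfy \eqref{eq:thin}, and
$W_1,\dots,W_N$ are the disjoint jets of Section \ref{sub:family}.

\subsection*{Step 1: Choose the amplitudes}
Set $E=\|f-Mf\|_*+C_1\delta h^\alpha/L$. By Lemma \ref{lem:sampling}, every
$\varphi\in K$ satisfies
\[
\langle f,\varphi\rangle
=\langle f-Mf,\varphi\rangle+\langle f,M\varphi\rangle
\leq\|f-Mf\|_*+\delta\|DM\varphi\|_\infty
\leq E+C_0\delta\max_jJ_{W_j}(\varphi).
\]
In other words, the convex set
\[
\Big\{\big(\langle f,\varphi\rangle-C_0\delta J_{W_j}(\varphi)-E\big)_{j=1}^N
:\varphi\in K\Big\}\subset\RR^N
\]
does not meet the open orthant $(0,\infty)^N$. Separating the two, we find a
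nonzero $t\in\RR^N$ with $t\cdot X\leq t\cdot Y$ for all $X$ in the set and all
$Y$ in the orthant. This forces $t_j\geq0$ for every $j$, and $t\cdot X\leq0$.
Normalize so that $\sum t_j=1$, and define
\[
w=\sum_{j=1}^N(C_0\delta t_j)^{1/2}\,W_j\in\cV .
\]
The supports are disjoint, so $w\otimes w=C_0\delta\sum t_jW_j\otimes W_j$. The
inequality $t\cdot X\leq0$ therefore says that
$\langle f+\Div(w\otimes w),\varphi\rangle\leq E$ for all $\varphi\in K$. That
is,
\begin{equation}\label{eq:cancel}
\|f+\Div(w\otimes w)\|_*\leq\|f-Mf\|_*+C_1\delta h^\alpha/L .
\end{equation}

\subsection*{Step 2: Estimate the perturbation}
By \eqref{eq:size}, the support of $w$ has measure $O(\theta)$, where
$\theta=h^{-d}Lr^{d-1}$. Disjointness and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:w}
\|\nabla^kw\|_2\lesssim\delta^{1/2}r^{-k},\qquad
\|\nabla^kw\|_1\lesssim(\delta\theta)^{1/2}r^{-k}\qquad(0\leq k\leq3).
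\end{equation}

\subsection*{Step 3: Choose the lengths}
Take $\delta=\|f\|_*$, so that $\|w\|_2^2\lesssim\|F(u)\|_*$. By
\eqref{eq:taylor} we can fix $L$ with $\|f-Mf\|_*\leq\eps/3$. Next fix $h$ with
$C_1\delta h^\alpha/L\leq\eps/3$. Finally let $r\to0$. Then \eqref{eq:thin}
eventually holds, and because $d\geq4$,
\[
\|w\|_1+\|\nabla w\|_1\lesssim(\delta h^{-d}L)^{1/2}\,r^{\frac{d-3}2}
\longrightarrow0 .
\]
For small $r$ we thus have $\|w\|_1\leq\eps$ and, by \eqref{eq:split},
\eqref{eq:cancel} and \eqref{eq:div},
\[
\|F(u+w)\|_*\leq\tfrac23\eps+2\|\nabla w\|_1+2\|u\|_\infty\|w\|_1\leq\eps .
\]
This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}.
\qed

\section{Proof of Theorem \ref{thm:sobolev}}\label{sec:sobolev}

We repeat the iteration with an explicit choice in Step 3. Let $1/\delta_0$ be a
large integer and put $\delta_{n+1}=\delta_n^6$. We construct $u_n\in\cV$ such
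that
\begin{equation}\label{eq:ind}
\|F(u_n)\|_*\leq\delta_n,\qquad \|u_n\|_2\leq1,\qquad
\|\nabla^2u_n\|_2+\|\nabla^3u_n\|_1\leq\delta_n^{-32}.
\end{equation}
For small $\delta_0$, these bounds hold for
$u_0=\delta_0^2\sin(2\pi x_2)e_1$.

Given $u=u_n$, apply Steps 1 and 2 with $f=F(u)$, $\delta=\delta_n$ and
\[
L=\delta^{20},\qquad h=\delta^{26},\qquad r=\delta^{96},
\]
and set $u_{n+1}=u+w$. Condition \eqref{eq:thin} holds for small $\delta_0$,
because $L^2r^{d-2}h^{-2d}=\delta^{44d-152}\leq\delta^{24}$. Also
$\theta=\delta^{70d-76}$, so $\theta\leq\delta^{12}r^2$ and
$\theta^{1/d}\leq\delta^{51}$. Thus \eqref{eq:w} yields
\begin{equation}\label{eq:w2}
\|\nabla^kw\|_2\lesssim\delta^{\frac12-96k},\qquad
\|\nabla^kw\|_1\lesssim\delta^{\frac{13}2-96(k-1)}\qquad(0\leq k\leq3).
\end{equation}

We have $f=\Div T$ with $T=u\otimes u-2Du$. From \eqref{eq:ind} and
$\|\nabla u\|_2^2\leq\|u\|_2\|\Delta u\|_2$ we get
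$\|\nabla^2T\|_1\lesssim\delta^{-32}$. The four errors in \eqref{eq:split} and
\eqref{eq:cancel} are therefore
\begin{align*}
\|f-Mf\|_*&\leq\|T-MT\|_1\lesssim L^2\delta^{-32}=\delta^8,\\
\delta h^\alpha/L&=\delta^{6.74},\\
\|\Delta w\|_*&\leq2\|\nabla w\|_1\lesssim\delta^{6.5},\\
\|u\otimes w\|_1&\lesssim\theta^{1/d}\|u\|_{\frac{2d}{d-2}}\|w\|_2
\lesssim\delta^{51}\|\nabla^2u\|_2\leq\delta^{19}.
\end{align*}
The last line uses H\"older's inequality on the support of $w$, followed by the
Sobolev and Poincar\'e inequalities. Together with \eqref{eq:w2}, this gives
\[
\|F(u_{n+1})\|_*\lesssim\delta_n^{1/2}\delta_{n+1},\qquad
\|u_{n+1}\|_2\lesssim\sum_{m\geq0}\delta_m^{1/2},\qquad
\|\nabla^2u_{n+1}\|_2+\|\nabla^3u_{n+1}\|_1
\lesssim\delta_n^{1/2}\delta_{n+1}^{-32}.
\]
The constants do not depend on $n$ or $\delta_0$, so \eqref{eq:ind} propagates
if $\delta_0$ is small.

By interpolation in \eqref{eq:w2},
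$\|u_{n+1}-u_n\|_{H^\beta}\lesssim\delta_n^{1/2-96\beta}$ for
$0\leq\beta\leq1$. Hence $u_n$ converges in $H^\beta$ for every
$\beta<\frac1{192}$. As in Section \ref{sec:outline}, the limit $u_\infty$ is a
stationary weak solution. It is nonzero for small $\delta_0$, because
$\|u_\infty-u_0\|_1\lesssim\delta_0^6$ by \eqref{eq:w2}, whereas
$\|u_0\|_1=\frac2\pi\delta_0^2$. \qed

\appendix

\section{The three-dimensional case}\label{app:3d}

We show that Proposition \ref{prop:main}, and hence Theorem \ref{thm:main}, also
holds for $d=3$. This existence result and the idea of a logarithmic profile are
due to Zhao \cite{Zhao}. In Section \ref{sec:proof}, the assumption $d\geq4$
served only to make $\|\Delta w\|_*$ small. For $d=3$, condition
\eqref{eq:thin} still holds for small $r$, and $\|w\|_1\to0$ as $r\to0$ by
\eqref{eq:w}.

Write $y=(y_1,y')$ and take $\psi(y)=a(y_1)b(y')$. Here $a$ and $b$ are smooth
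and supported in $\{|y_1|<\frac18\}$ and $\{|y'|<\frac18\}$, the function $a$ is
fixed and even, and $\|a\|_2=\|\partial_2b\|_2=1$. The operator $M$ does not
depend on $b$. The constants in Lemma \ref{lem:jet} and in the bound
$\|W\|_2\lesssim1$ involve $\psi$ only through $\|V\|_2$ and
$\|\partial_1(V_1^2)\|_1=\|(a^2)'\|_1$. Since
$\|b\|_2\leq\|\partial_2b\|_2$ by Poincar\'e's inequality, they are uniform in
$b$. So are \eqref{eq:cancel} and the case $k=0$ of \eqref{eq:w}.

In orthonormal coordinates adapted to a jet, we have
$W=(\partial_2\Psi,-\partial_1\Psi,0)$ with
$\Psi=L^{-1/2}a(x_1/L)\,b(x'/r)$. Consequently
\[
\Delta W=\Div\big(\Delta\Psi\,(e_1\otimes e_2+e_2\otimes e_1)\big)
-2\Delta(\partial_1\Psi\,e_2),
\]
and \eqref{eq:div} gives, with absolute implicit constants,
\[
\|\Delta W\|_*\lesssim\|\Delta\Psi\|_1+\|\nabla\partial_1\Psi\|_1
\lesssim\|\Delta b\|_{L^1(\RR^2)}+C(a,b,L)\,r .
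\]
The norm $\|\Delta b\|_1$ can be made arbitrarily small. Indeed, let
$b_s=\chi(y')\log(s^2+|y'|^2)$, where $\chi$ is a cutoff equal to $1$ near the
origin. As $s\to0$, the norm $\|\Delta b_s\|_1$ stays bounded while
$\|\partial_2b_s\|_2\to\infty$, so we may take $b=b_s/\|\partial_2b_s\|_2$.

Now choose $L$ and $h$ as in Step 3, which fixes $N$. Then choose $b$, and
finally $r$. This makes
$\|\Delta w\|_*\leq(C_0\delta)^{1/2}\sum_j\|\Delta W_j\|_*$ and $\|w\|_1$ as
small as we wish, and \eqref{eq:split} completes the proof. \qed

\end{document}
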